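\documentclass[a4paper,english]{llncs}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Abs}[1]{\Vert #1\Vert}
\newcommand{\Sig}{\Sigma}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\NCo}{\mathsf{NC}^1}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}
\title{Shortlex normal forms in Coxeter groups are as easy as the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Diekert, Kausch, and Lohrey computed shortlex normal forms in right-angled
Coxeter groups in logspace. They asked whether the same can be done in all
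Coxeter groups and, more generally, in automatic groups.

We answer the first question affirmatively and determine the exact complexity
up to constant-depth reductions: in every finitely generated Coxeter group,
computing shortlex normal forms is equivalent to the word problem under uniform
$\ACz$-Turing reductions. If the group is not virtually abelian, then both
problems are equivalent to the word problem of the free group of rank two.

The answer to the second question is negative unless
$\mathsf{LOGSPACE}=\mathsf{P}$. We construct a biautomatic group whose word
problem is $\mathsf{P}$-complete.
\end{abstract}

\section{Introduction}
An algorithm for the word problem of a group tells us whether two words
represent the same element. In many applications one also wants a canonical
word for that element. The usual choice is the \emph{shortlex normal form}, the
lexicographically first among the shortest representatives. The two tasks can
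be far apart. In the free metabelian group of rank two, for instance, the word
problem is easy, whereas finding shortest representatives is
$\mathsf{NP}$-hard \cite{MRUV}.

We compare the two tasks for Coxeter groups, at the level of the parallel
complexity classes
$$
\ACz \sse \NCo \sse \ACz(\WP(F_2)) \sse \mathsf{LOGSPACE} \sse \mathsf{NC}^2
\sse \mathsf{P}.
$$
Here $\ACz(\WP(G))$ is defined by uniform constant-depth circuits with oracle
gates for the word problem of $G$, and $F_2$ is the free group of rank two.

Coxeter groups are linear, so their word problems are in logspace by a theorem
of Lipton and Zalcstein \cite{LZ}. The automatic structure of Brink and Howlett
\cite{BH} yields shortlex normal forms in quadratic time, by a sequential
procedure. Diekert, Kausch, and Lohrey \cite{DKL} showed that the length and
the alphabet of the normal form are computable in logspace. They obtained the
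normal form itself in the right-angled case and left the general case open.
Subsequent work extended the right-angled case to graph products: Diekert and
Kausch \cite{DK} proved logspace transfer theorems, and Kausch \cite{Kausch}
studied constant-depth reductions. In particular, he placed the word problem of
every graph group in $\ACz(\WP(F_2))$; see also \cite{LSW}. We are not aware of
an earlier logspace algorithm that finds even some shortest representative in
an arbitrary Coxeter group.

We first show that shortlex normal forms are computable in logspace in every
Coxeter group $W$ (Theorem~\ref{thm:log}). The reason is that an element has
only polynomially many prefixes in the weak order, and that all of them can be
listed with the help of the word problem. The normal form is then found by a
walk through this list.

The walk is still sequential, and most of the paper is spent on removing it.
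Our main result is that shortlex normal forms are computable in $\ACz(\WP(W))$
(Theorem~\ref{thm:main}). This is optimal, because normal forms solve the word
problem. If $W$ is not virtually abelian, then the problem is complete for
$\ACz(\WP(F_2))$ (Corollary~\ref{cor:f2}). The proof rests on two combinatorial
facts. If $g$ is a prefix of $w$, then the normal form of $g$ is known to be a
scattered subword of the normal form of $w$. We show:
\begin{itemize}
\item Outside of factors that lie in affine parabolic subgroups, this subword
consists of boundedly many contiguous pieces (Proposition~\ref{prop:alt}).
\item If the subword uses many letters and omits many letters of a maximal
affine factor, then the part it uses is determined by $g$ alone, up to boundedly
many possibilities (Proposition~\ref{prop:run}).
\end{itemize}
They turn the search for the normal form into a reachability problem of bounded
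width.

It is also asked in \cite{DKL} whether shortlex normal forms are computable in
logspace in automatic groups, and it is noted there that this is open even for
the word problem. Lohrey \cite{Lohrey} had found an automatic \emph{monoid} with
a $\mathsf{P}$-complete word problem. We give a biautomatic \emph{group} with
this property (Theorem~\ref{thm:aut}). Hence Theorem~\ref{thm:log} does not
extend to automatic groups unless $\mathsf{LOGSPACE}=\mathsf{P}$.

As in \cite{DKL}, the group is always fixed. ``Bounded'' and $O(1)$ refer to
constants that depend on the group and its generators only.

\section{Notation}\label{sec:not}
Let $\Sig$ be a finite, linearly ordered set that generates a group $W$ as a
monoid. We use the same symbol for a word and for the element it represents.
The length of a word $w$ is $|w|$, and $|w|_K$ counts its letters from
$K\sse\Sig$. A \emph{geodesic} is a shortest word for its element, and $\Abs{w}$
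is the length of a geodesic for $w$. The \emph{(shortlex) normal form} $\nf(w)$
is the lexicographically first geodesic for $w$. Factors of normal forms are
normal forms. The word problem $\WP(W)$ is the set of words representing $1$. In
circuits, words may be padded with a letter for the identity.

All circuit classes are $\mathsf{DLOGTIME}$-uniform, and we use them for
functions as well as for languages; see \cite{Vollmer}. For the Coxeter group
$W$ under consideration we put
$$
\cC=\ACz(\WP(W),\WP(F_2)).
$$
This class is closed under composition and under running polynomially many
computations in parallel. Its functions are computable in logspace \cite{LZ}.
It contains $\NCo$, because $\WP(F_2)$ is hard for uniform $\NCo$
\cite{Robinson,BFLW}. Thus, in $\cC$ we can count, sort, and evaluate products in
a fixed finite monoid. The last operation includes reachability in layered
graphs of bounded width. If $F_2$ embeds into $W$, then $\cC=\ACz(\WP(W))$.

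\section{Coxeter groups}\label{sec:cox}
In Sections~\ref{sec:cox}--\ref{sec:main}, $W$ is a Coxeter group with Coxeter
generators $\Sig$, and $m_{s,t}$ is the order of $st$. Let $V$ be the real vector
space with basis $(\alpha_s)_{s\in\Sig}$ and bilinear form
$B(\alpha_s,\alpha_t)=-\cos(\pi/m_{s,t})$, read as $-1$ if $m_{s,t}=\infty$. The
group acts on $V$ by $sv=v-2B(\alpha_s,v)\alpha_s$ and preserves $B$. The set
$\Phi$ of \emph{roots} consists of all vectors $w\alpha_s$. The coefficients of a
root are all $\geq0$ or all $\leq0$, and $\Phi^+$ is the set of positive roots. A
letter $s$ permutes $\Phi^+\sm\{\alpha_s\}$. The reflection belonging to
$\beta=w\alpha_s$ is $r_\beta=wsw^{-1}$. The \emph{inversion set} of $w$ is
$$
N(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\notin\Phi^+\}.
$$
We use the following known facts. General references are \cite{BB,Davis,Hum}.

\begin{enumerate}[(C1)]
\item For any word $w=a_1\cdots a_n$, a positive root $\beta$ lies in $N(w)$ if
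and only if $r_\beta$ occurs an odd number of times among the reflections
$t_i=a_1\cdots a_i\cdots a_1$. We have $|N(w)|=\Abs w$. We write $x\leq y$ and
call $x$ a \emph{prefix} of the element $y$ if $\Abs y=\Abs x+\Abs{x^{-1}y}$. This
is equivalent to $N(x)\sse N(y)$, and then $N(y)=N(x)\sqcup xN(x^{-1}y)$. Each
interval $[1,w]$ is a lattice, and for $x\leq w$ left multiplication by $x$ is an
isomorphism from $[1,x^{-1}w]$ to $[x,w]$.

\item Two roots \emph{cross} if $|B(\beta,\gamma)|<1$. In this case
$r_\beta r_\gamma$ has finite order. If $\beta,\gamma\in N(w)$, then
$B(\beta,\gamma)>-1$. If $\beta\neq\gamma$ are positive and all four subsets of
$\{\beta,\gamma\}$ have the form $N(x)\cap\{\beta,\gamma\}$, then $\beta$ and
$\gamma$ cross. See \cite[Sect.~4.5 and 4.7]{BB}.

\item A positive root $\beta$ \emph{dominates} $\gamma$ if every inversion set
containing $\beta$ contains $\gamma$. It is \emph{small} if it dominates only
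itself. The set $\cE$ of small roots is finite and contains every $\alpha_s$, and
the set of normal forms is a regular language \cite{BH}.

\item Let $D$ be generated by two distinct reflections, and let $\Phi_D$ be the
set of roots $\beta$ with $r_\beta\in D$. Then $D$ has a canonical pair of
reflections as Coxeter generators, for which the inversion set of $d\in D$ is
$N(d)\cap\Phi_D$. For every $x\in W$ there is $d\in D$ with
$N(x)\cap\Phi_D=N(d)\cap\Phi_D$ \cite{Dyer90}.

\item There is a finite set $F\supseteq\Sig$ in $W$ which contains the join
$f\vee f'$ of any two of its elements that have a common upper bound, and which
contains $x^{-1}f$ whenever $x\leq f\in F$ \cite[Cor.~1.2]{DH}.

\item For $K\sse\Sig$ let $W_K=\langle K\rangle$, let $V_K$ be the span of the
$\alpha_s$ with $s\in K$, and let $\Phi_K=\Phi\cap V_K$. This is the root system
of $W_K$, and geodesics for elements of $W_K$ lie in $K^*$. Put
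$d_K(g)=|N(g)\cap\Phi_K|$. Every $g$ factors uniquely as $g=g'\,\suf_K(g)$ with
$\suf_K(g)\in W_K$ and $g'\alpha_s\in\Phi^+$ for all $s\in K$. The element
$\suf_K(g)$ has length $d_K(g^{-1})$, and it is the longest $z\in W_K$ with
$gz^{-1}\leq g$.

\item A set $K$ is \emph{connected} if it is not the disjoint union of two
non-empty sets that commute with each other. A connected set $K$ is
\emph{affine} if some non-zero $\delta_K\in V_K$ with non-negative coefficients is
orthogonal to $V_K$. In this case all coefficients of $\delta_K$ on $K$ are
positive, $B$ is positive semidefinite on $V_K$ with radical $\R\delta_K$, the
group $W_K$ is infinite and virtually abelian, and proper subsets of $K$ generate
finite groups.

\item The group $W$ is virtually abelian or contains $F_2$
\cite[Ch.~17]{Davis}. By Selberg's lemma, there is a homomorphism from $W$ to a
finite group $Q$ with torsion-free kernel.
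\end{enumerate}

The \emph{colour} of a positive root $\beta$ is the image of $r_\beta$ in $Q$. By
(C2), distinct positive roots of the same colour do not cross. This is the device
by which Coxeter groups are embedded into products of trees \cite{DJ}.

The \emph{height} of a vector is the sum of its coefficients. Let
$\beta\in\Phi^+$ have height $h$. Since $B(\beta,\beta)=1$, some $s$ satisfies
$B(\beta,\alpha_s)\geq1/h$. Then either $\beta=\alpha_s$, or $s\beta$ is a positive
root of height at most $h-2/h$. It follows that only finitely many positive roots
have height below a given bound.

We begin with the easy case of the main theorem.

\begin{lemma}\label{lem:ab}
Let $W_K$ be virtually abelian. On input $1^n$ one can compute in $\ACz$ a list of
normal forms in $K^*$ that includes all those of length at most $n$. In
particular, the restriction of $\nf$ to $K^*$ is in $\ACz(\WP(W))$.
\end{lemma}

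\begin{proof}
The normal forms in $K^*$ constitute a regular language of polynomial growth.
Such a language is a finite union of sets $v_0p_1^*v_1\cdots p_d^*v_d$ with fixed
words $v_i,p_i$ \cite{SYZS}. List the words in which all exponents are at most
$n$. To find $\nf(w)$, compare $w$ with all entries of the list for $n=|w|$.
\qed
\end{proof}

\section{Computing geodesics and shortlex normal forms in logspace}
\label{sec:log}
We find the prefixes of $w$ by recognizing their inversion sets among the subsets
of $N(w)$. For $D$ as in (C4), call $I\sse\Phi^+$ \emph{consistent on $D$} if
$I\cap\Phi_D=N(x)\cap\Phi_D$ for some $x\in W$. The next lemma is a variant of the
characterization of inversion sets as finite biclosed sets, see \cite{Dyer19}.

\begin{lemma}\label{lem:inv}
A set $I\sse N(w)$ is an inversion set if and only if it is consistent on
$\langle r_\beta,r_\gamma\rangle$ for all distinct $\beta,\gamma\in N(w)$.
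\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds. Then $I$ is consistent
on every $D$ as in (C4). Indeed, if $N(w)\cap\Phi_D$ has at most one element, take
$x=1$ or $x=w$. Otherwise, by (C4), $N(w)$ contains the positive roots of $r$ and
$rr'r$, where $r,r'$ are the canonical generators of $D$ in a suitable order.
These two reflections generate $D$.

We show by induction on $|I|$ that a finite set $I\sse\Phi^+$ which is consistent
on every $D$ is an inversion set. Let $I\neq\emptyset$. We claim that $I$ contains
some $\alpha_s$. Take $\beta\in I$ of minimal height. If it is not of this form,
then $\beta=s\beta+c\alpha_s$ with $c>0$ and $s\beta\in\Phi^+$ for some $s$.
Consistency on $\langle s,r_\beta\rangle$ forces $s\beta\in I$ or $\alpha_s\in I$,
and minimality excludes the former.

Let $I'=s(I\sm\{\alpha_s\})$. If $x$ witnesses the consistency of $I$ on $sDs$,
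then $sx$ witnesses that of $I'$ on $D$. By induction $I'=N(x')$ for some $x'$, and
so $I=N(sx')$.
\qed
\end{proof}

\begin{lemma}\label{lem:join}
If $f\in F$ and $g\vee f$ exists, then $g^{-1}(g\vee f)\in F$.
\end{lemma}

\begin{proof}
This is trivial for $g=1$. Let $g=sg'$ with $\Abs{g'}<\Abs g$. By (C5),
$s\vee f=sf'$ with $f'\in F$. Then $g\vee f=sg'\vee sf'=s(g'\vee f')$, and we
conclude by induction.
\qed
\end{proof}

\begin{proposition}\label{prop:list}
Given $w\in\Sig^*$, one can compute in $\cC$ a list that consists of one geodesic
for every $x\leq w$.
\end{proposition}

\begin{proof}
Let $w=a_1\cdots a_n$. We represent a positive root by a word for its reflection.
By (C1), the inversion set of any word, and hence its geodesic length, can be
computed in $\cC$.

\medskip\noindent
\emph{Step 1: candidates.} Let $\beta\neq\gamma$ in $N(w)$ have the same colour.
They do not cross, and the subsets $\emptyset$ and $\{\beta,\gamma\}$ are realized
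by $1$ and $w$. By (C2), one of the two roots dominates the other, say $\beta$
dominates $\gamma$. If $t_i$ is the first occurrence of $r_\beta$, then
$N(a_1\cdots a_i)$ contains $\beta$ and hence $\gamma$. So $r_\gamma$ occurs before
$t_i$. Order each colour class of $N(w)$ by first occurrence. For every $x\leq w$,
the set $N(x)$ is then a union of initial segments of the colour classes. We list
all such unions. There are at most $(n+1)^{|Q|}$ of them.

\medskip\noindent
\emph{Step 2: filtering.} We apply Lemma~\ref{lem:inv} to each candidate $I$. Let
$D=\langle r_\beta,r_\gamma\rangle$ with distinct $\beta,\gamma\in N(w)$. The length
function of $D$ is $\Abs d_D=|N(d)\cap\Phi_D|\leq\Abs d$. If $D$ is finite, then
$|D|\leq|Q|$. Otherwise $r_\beta r_\gamma$ generates the translation subgroup of
$D$, so $\Abs{(r_\beta r_\gamma)^j}_D=2|j|$. As $\Abs{r_\beta}\leq2n$, in both cases
every $d\in D$ has the form
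$$
d=(r_\beta r_\gamma)^j r_\beta^{\,e},\qquad
|j|\leq\Abs d_D+n+|Q|,\quad e\in\{0,1\}.
$$
Therefore, in $\cC$ we can test whether a given word represents an element of $D$,
and we can list elements of $D$ including all those with $\Abs d_D\leq n$. By (C4),
$I$ is consistent on $D$ if and only if $I\cap\Phi_D=N(d)\cap\Phi_D$ for a listed
$d$. Hence we obtain the list of all sets $N(x)$ with $x\leq w$. This gives the
lattice $[1,w]$, although we have no words for its elements yet.

\medskip\noindent
\emph{Step 3: a maximal chain.} Sort the lattice by length as
$y_1=1,y_2,\ldots,y_m=w$, and let $x_j=y_1\vee\cdots\vee y_j$. The set $N(x_j)$ is
the smallest listed set containing $N(y_1),\ldots,N(y_j)$, so all $x_j$ are found in
parallel. For $j>1$ write $y_j=ys$ with $y<y_j$ and $s\in\Sig$. Then
$y\leq x_{j-1}$. With $g=y^{-1}x_{j-1}$ we get $x_j=y(g\vee s)$, and
Lemma~\ref{lem:join} gives $x_{j-1}^{-1}x_j\in F$. So the chain
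$x_1\leq\cdots\leq x_m$ has bounded gaps. We fill each gap by searching through all
tuples of listed sets of bounded length. After removing repetitions we have a
maximal chain $1=z_0<z_1<\cdots<z_\ell=w$.

\medskip\noindent
\emph{Step 4: letters.} Let $r_j$ be the reflection of the unique root in
$N(z_j)\sm N(z_{j-1})$. Then $z_j=r_j\cdots r_1$, which is a word of polynomial
length. The word problem identifies the letter $z_{j-1}^{-1}z_j$, and these letters
spell a geodesic for $w$. Steps 3 and 4 apply equally to each sublattice $[1,x]$.
\qed
\end{proof}

\begin{theorem}\label{thm:log}
In every finitely generated Coxeter group, shortlex normal forms can be computed in
logspace.
\end{theorem}

\begin{proof}
Compose Proposition~\ref{prop:list} with the following logspace transducer. It keeps
a pointer to an entry $x$ of the list, initially $x=1$. While $x\neq w$, it finds the
least letter $s$ such that $xs$ equals a longer entry of the list, prints $s$, and
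moves to that entry. This letter is the first letter of $\nf(x^{-1}w)$.
\qed
\end{proof}

\section{Normal forms of prefixes}\label{sec:pre}
Throughout this section let $\nf(w)=b_1\cdots b_n$ and $g\leq w$. We mark the
positions $1,\ldots,n$ from left to right, starting with $g^{(0)}=g$. If
$b_p\leq g^{(p-1)}$, then $p$ is \emph{kept} and $g^{(p)}=b_pg^{(p-1)}$. Otherwise $p$
is \emph{skipped} and $g^{(p)}=g^{(p-1)}$. Let $A(g)$ be the set of kept positions.

The kept letters form the sorting word of $g$ in the sense of \cite{Arm}. Parts (1)
and (3) of the next lemma express the known fact that right multiplication by a
generator changes a normal form by a single letter, see \cite{duC}.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}[(1)]
\item The kept letters spell $\nf(g)$.
\item Let $p$ be skipped, and let $y$ be an initial segment of the word of kept
letters to the right of $p$. Then $\alpha_{b_p}$ crosses all roots in $N(y)$, and
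$y^{-1}\alpha_{b_p}$ is small.
\item Let $g<ga\leq w$ with $a\in\Sig$. Then $A(ga)=A(g)\sqcup\{p\}$ for some $p$. If
$\nf(g)=xy$ is the factorization at $p$, then $y\alpha_a=\alpha_{b_p}$, and the root in
$N(ga)\sm N(g)$ is $x\alpha_{b_p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a position $p$ write $b=b_p$, $h=g^{(p-1)}$, and $v=b_p\cdots b_n$.

(1) We show that $h\leq v$ implies $g^{(p)}\leq bv$. For kept $p$ this is (C1). For
skipped $p$, follow a maximal chain from $h$ to $v$. The step that adds $\alpha_b$ to
the inversion set has the form $h'<bh'$. Hence $h\leq h'\leq bv$. By induction,
$h\leq v$ holds for all $p$, and $g^{(n)}=1$. So the kept letters to the right of $p$
spell a geodesic for $g^{(p)}$. Since $b$ is the least letter that is a prefix of $v$,
for kept $p$ it is also the least letter that is a prefix of $h$.

(2) We have $y\leq v$, $b\leq v$, and $b\not\leq y$. For $\beta\in N(y)$, the elements
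$1,b,y,v$ realize the four subsets of $\{\alpha_b,\beta\}$, so these roots cross. The
root $\gamma=y^{-1}\alpha_b$ is positive. It lies in
$N(y^{-1}b)=N(y^{-1})\sqcup\{\gamma\}$ and in $N(y^{-1}v)$. The latter set is disjoint
from $N(y^{-1})$, because $y\leq v$. So $\gamma$ dominates only itself.

(3) Run the procedure for $g$ and $ga$ together. As long as the decisions agree, the
two remainders have the form $h<ha$. The decisions must differ at some first position
$p$, and there $b\leq ha$ but $b\not\leq h$. Thus $\alpha_b=h\alpha_a$ and $bha=h$. From
then on the remainders are equal. Finally, $h=y$ in $W$ and $g\alpha_a=x\alpha_b$.
\qed
\end{proof}

The next lemma describes how commuting sets of letters can be interleaved.

\begin{lemma}\label{lem:prio}
Let $J,J'\sse\Sig$ be disjoint and commute with each other, and consider a normal form
over $J\cup J'$. If an occurrence of $b\in J$ is followed by letters from $J'$, then
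the first of them is larger than $b$.
\end{lemma}

\begin{proof}
Otherwise, moving it in front of $b$ gives a smaller geodesic.
\qed
\end{proof}

\subsection{Bounding the number of alternations}
An interval of positions is \emph{pure} if its positions are all kept or all skipped.
We show that kept and skipped positions can alternate often only inside affine
subgroups. This is close in spirit to the grid lemma of \cite{CM}, which we do not use.
Our tool is the \emph{imaginary cone} \cite{DyerIm,Fu}
$$
Z_K=\{x\delta\mid x\in W_K,\ \delta\in V_K,\ \delta\geq0,\
B(\delta,\alpha_s)\leq0\text{ for all }s\in K\}.
$$
We need two of its known properties, and we include their short proofs.

\begin{lemma}\label{lem:im}
\begin{enumerate}[(1)]
\item For $\eta\in Z_K$, the number $\nu(\eta)$ of positive roots $\beta\in\Phi_K$ with
$B(\eta,\beta)>0$ is finite.
\item If $\beta,\gamma\in\Phi_K$ do not cross and $\beta\neq\pm\gamma$, then their span
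contains a non-zero vector of $Z_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eta=x\delta$ as in the definition, then all these roots lie in $N(x)$.

(2) We may change signs and apply elements of $W_K$ to the pair. So let
$\beta=\alpha_s$ and $B(\beta,\gamma)\leq-1$. If $\gamma$ is negative, replace the pair
by $(-s\beta,-s\gamma)$. Now both roots are positive. Among the $W_K$-translates of the
pair with this property, choose one for which $\delta=\beta+\gamma$ has minimal height.
Suppose that $B(\delta,\alpha_t)>0$ with $t\in K$. Since
$B(\delta,\beta)=B(\delta,\gamma)\leq0$, we have $\alpha_t\notin\{\beta,\gamma\}$. Then
$t$ keeps both roots positive and lowers the height, a contradiction.
\qed
\end{proof}

A \emph{$K$-block} is an interval of positions that is not pure and whose set of letters
is exactly $K$.

\begin{lemma}\label{lem:blocks}
There is a constant $C$ such that, if some interval is a union of $C$ consecutive
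disjoint $K$-blocks, then $K$ is affine.
\end{lemma}

\begin{proof}
Two consecutive $K$-blocks already force $K$ to be connected. Otherwise
Lemma~\ref{lem:prio} would fail for an occurrence of the largest letter of $K$ in the
first block. It suffices to find a constant for each connected $K$.

\medskip\noindent
\emph{Step 1: the constant.} For $\Gamma\sse\cE\cap\Phi_K$ let $U_\Gamma$ be the span of
$Z_K\cap\spn(\Gamma)$, and fix a basis $\Delta_\Gamma\sse Z_K$ of $U_\Gamma$. This space
is invariant under the reflections $r_\gamma$ with $\gamma\in\Gamma$. If $x\in W_K$
satisfies $x^{-1}\Gamma\sse\cE$, then there are only finitely many possibilities for the
restriction of $x^{-1}$ to $\spn(\Gamma)$. Hence there is a constant $d>|Q|$ such that
\begin{equation}\label{eq:d}
\sum_{\eta\in\Delta_\Gamma}\bigl(\nu(\eta)+\nu(x^{-1}\eta)\bigr)<d
\end{equation}
for all such $\Gamma$ and $x$. Suppose that we have $(|\cE|+1)d$ consecutive $K$-blocks.

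\medskip\noindent
\emph{Step 2: recurring roots.} Let $x_j$ be the product of the kept letters from the
start of the first block up to position $j$, and put $\gamma_j=x_{j-1}\alpha_{b_j}$. By
Lemma~\ref{lem:greedy}(2),
\begin{equation}\label{eq:small}
x_{j'}^{-1}\gamma_j\in\cE\quad\text{if $j$ is skipped and $j\leq j'$.}
\end{equation}
Taking for $j'$ the end of the last block, we see that $\gamma_j$ assumes at most $|\cE|$
values on skipped positions. So there is an interval $(p,q]$ made of $d$ consecutive
blocks such that each value assumed on a skipped position of $(p,q]$ is also assumed on a
skipped position $j\leq p$.

Replace all $x_j$ by $x_p^{-1}x_j$ and all $\gamma_j$ by $x_p^{-1}\gamma_j$. This preserves
\eqref{eq:small}, and now $x_p=1$. Let $\Gamma$ be the set of all $\gamma_j$ with skipped
$j\in(p,q]$. By \eqref{eq:small} for $j'=p$ and $j'=q$, we have $\Gamma\sse\cE\cap\Phi_K$
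and $x_q^{-1}\Gamma\sse\cE$. Put $U=U_\Gamma$.

\medskip\noindent
\emph{Step 3: $U\neq0$.} By induction on $j\in[p,q]$ we have $b_{p+1}\cdots b_j=h_jx_j$,
where $h_j$ is a product of reflections $r_\gamma$ with $\gamma\in\Gamma$. Indeed,
$h_j=h_{j-1}$ for kept $j$, and $h_j=h_{j-1}r_{\gamma_j}$ for skipped $j$. For skipped $j$,
the root $b_{p+1}\cdots b_{j-1}\alpha_{b_j}=h_{j-1}\gamma_j$ therefore lies in
$\spn(\Gamma)$. These roots are positive and distinct, since $b_{p+1}\cdots b_q$ is a
geodesic. There are at least $d>|Q|$ of them, so two have the same colour.
Lemma~\ref{lem:im}(2) gives $U\neq0$.

\medskip\noindent
\emph{Step 4: most kept roots are orthogonal to $U$.} The roots $\gamma_j$ with kept
$j\in(p,q]$ are the distinct elements of $N(x_q)$. Let $\eta\in\Delta_\Gamma$. At most
$\nu(\eta)$ of them satisfy $B(\eta,\gamma_j)>0$. If $B(\eta,\gamma_j)<0$, then the positive
root $-x_q^{-1}\gamma_j$ is counted by $\nu(x_q^{-1}\eta)$. By \eqref{eq:d}, one of the $d$
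blocks has $\gamma_j\perp U$ for all its kept positions $j$.

\medskip\noindent
\emph{Step 5: an invariant subspace.} In this block we have $x_j=r_{\gamma_j}x_{j-1}$ for
kept $j$, where $r_{\gamma_j}$ fixes $U$, and $x_j=x_{j-1}$ for skipped $j$. So
$U'=x_{j-1}^{-1}U$ is the same space for all $j$ in the block. Every $r_{\gamma_j}$
preserves $U$, whether $j$ is kept or skipped. Hence every letter
$b_j=x_{j-1}^{-1}r_{\gamma_j}x_{j-1}$ of the block preserves $U'$, and $U'$ is
$W_K$-invariant. In particular, $U'=U$.

If $s\in K$ and $\alpha_s\not\perp U$, then $\alpha_s\in U$ by invariance, and so
$\alpha_t\not\perp U$ for all $t\in K$ that do not commute with $s$. As $K$ is connected,
either all or none of the $\alpha_s$ with $s\in K$ are orthogonal to $U$. The block contains
a kept position $j$, and $\alpha_{b_j}=x_{j-1}^{-1}\gamma_j\perp U$. Thus $U\perp V_K$. Now
$U$ contains a non-zero vector of $Z_K$. This vector is fixed by $W_K$, so its coefficients
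are non-negative. Hence $K$ is affine.
\qed
\end{proof}

\begin{proposition}\label{prop:alt}
The positions $1,\ldots,n$ can be partitioned into $O(1)$ intervals, each of which is pure or
has all its letters in one affine set.
\end{proposition}

\begin{proof}
We show that an interval with at most $k$ different letters has such a partition into at most
$c_k$ intervals, where $c_0=1$ and $c_k=C(c_{k-1}+1)$. Let $K$ be its set of letters. If $K$ is
affine, we are done. Otherwise, repeatedly cut off the shortest initial segment that is a
$K$-block. By Lemma~\ref{lem:blocks} this happens fewer than $C$ times. The remainder, and each
block without its last position, is pure or has fewer than $k$ different letters.
\qed
\end{proof}

\subsection{Affine runs}
Let $\lambda$ be the maximal length of an element of a finite subgroup $W_J$ with $J\sse\Sig$.
For affine $K$, a \emph{run of type $K$} is a maximal interval of positions with letters in
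$K$, provided that it has more than $\lambda$ positions. By (C7), a run contains every letter
of its type, and two distinct runs share at most $\lambda$ positions.

Let $K^\perp$ be the set of letters outside $K$ that commute with all of $K$, and let
$\wh K=K\cup K^\perp$. The group $W_{\wh K}$ preserves $\Phi_K$.

\begin{lemma}\label{lem:kappa}
There is a constant $\kappa$ such that the following holds for all affine $K$.
\begin{enumerate}[(1)]
\item A small root $\gamma\notin\Phi_{\wh K}$ crosses at most $\kappa$ positive roots of
$\Phi_K$.
\item If a geodesic $v$ starts with a letter outside $\wh K$, then $d_K(v)\leq\kappa$.
\item If $\nf(w)=u'\rho u''$, where $\rho$ occupies a run of type $K$, then
$d_K(u'^{-1})+d_K(u'')\leq\lambda+2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $B(\alpha_s,\delta_K)=0$ for $s\in\wh K$ and $B(\alpha_s,\delta_K)<0$ otherwise.
Hence $B(\gamma,\delta_K)<0$. Since $B$ is positive definite on $V_K/\R\delta_K$, every
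$\beta\in\Phi_K$ can be written as $\beta_0+c\,\delta_K$ with $\beta_0$ in a fixed bounded set.
The condition $|B(\gamma,\beta)|<1$ bounds $c$ and thus the height of $\beta$. So $\gamma$
crosses finitely many roots of $\Phi_K$. Take the maximum over the finitely many pairs
$(K,\gamma)$.

(2) Let $t$ be the first letter and $\beta\in N(v)\cap\Phi_K$. Then $B(\alpha_t,\beta)\leq0$
because $t\notin K$, and $B(\alpha_t,\beta)>-1$ by (C2). Apply (1) to $\alpha_t$.

(3) Let $m$ be the largest letter of $K$. By two applications of Lemma~\ref{lem:prio}, a normal
form over $\wh K$ has no scattered subword $mts$ with $t\in K^\perp$ and $s\in K$.

Write $u''=yv$ with $y\in\wh K^*$ as long as possible. By (2),
$d_K(u'')=|y|_K+d_K(v)\leq|y|_K+\kappa$. The word $\rho$ contains $m$, and $y$ is empty or starts
in $K^\perp$. Hence $|y|_K=0$. Symmetrically, $d_K(u'^{-1})\leq|y'|_K+\kappa$ for the longest
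final segment $y'\in\wh K^*$ of $u'$. The word $y'$ is empty or ends in $K^\perp$, and it is
followed by $\rho$. So it does not contain $m$. Its letters from $K$ form a geodesic in the finite
group $W_{K\sm\{m\}}$, and $|y'|_K\leq\lambda$.
\qed
\end{proof}

\begin{proposition}\label{prop:run}
Consider a run of type $K$ with more than $\kappa$ kept positions and more than $\kappa$ skipped
positions, and let $z$ be the word of its kept letters. Then $\suf_K(g)=czc'$ for some
$c,c'\in W_K$ with $\Abs c+\Abs{c'}\leq\lambda+2\kappa$.
\end{proposition}

\begin{proof}
Write $\nf(w)=u'\rho u''$, where $\rho$ occupies the run, and let $\nf(g)=xzy$ be the
corresponding factorization of the kept letters. Put $P=x\Phi_K$. By (C1),
\begin{equation}\label{eq:count}
|N(g)\cap P|=d_K(x^{-1})+|z|+d_K(y).
\end{equation}

Move from $g$ to $w$ along a maximal chain. By Lemma~\ref{lem:greedy}(3), each step inserts one
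letter into one of the three factors. We claim that $P$ never changes. Only an insertion into the
first factor matters. It turns the current $x=x'x''$ into $x'bx''=xr_\gamma$, where
$\gamma=x''^{-1}\alpha_b$. By Lemma~\ref{lem:greedy}(2), $\gamma$ is small and crosses all roots of
$N(z)\sse\Phi_K$. As $|z|>\kappa$, Lemma~\ref{lem:kappa}(1) gives $\gamma\in\Phi_{\wh K}$. So
$r_\gamma$ preserves $\Phi_K$, which proves the claim. In particular, $P=u'\Phi_K$.

From now on $x,z,y$ refer to $g$ again. By Lemma~\ref{lem:greedy}(3), each insertion into the
middle factor adds a root of $P$ to the inversion set. Hence
\begin{equation}\label{eq:new}
|(N(w)\sm N(g))\cap P|\geq|\rho|-|z|>\kappa.
\end{equation}
Equation \eqref{eq:count} for $w$ and Lemma~\ref{lem:kappa}(3) give
$|N(w)\cap P|\leq|\rho|+\lambda+2\kappa$. Subtracting \eqref{eq:new}, we obtain
\begin{equation}\label{eq:few}
d_K(x^{-1})+d_K(y)\leq\lambda+2\kappa.
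\end{equation}

Next we show $y\in\wh K^*$. Otherwise $y=y'v$, where $y'\in\wh K^*$ and $v$ starts outside
$\wh K$. Let $h$ be a geodesic for $g^{-1}w$. Then $vh$ is a geodesic, $P=xzy'\Phi_K$, and
$N(w)\sm N(g)\sse xzy'N(vh)$. So \eqref{eq:new} yields $d_K(vh)>\kappa$, contradicting
Lemma~\ref{lem:kappa}(2).

Thus $y=c'y^\perp$ with $c'\in W_K$, $y^\perp\in W_{K^\perp}$, and $\Abs{c'}=d_K(y)$. Write
$x=x_0c$ with $c=\suf_K(x)$. Then $g=(x_0y^\perp)(czc')$, and $x_0y^\perp\alpha_s=x_0\alpha_s$ is
positive for all $s\in K$. Hence $\suf_K(g)=czc'$, and \eqref{eq:few} is the required bound.
\qed
\end{proof}

\section{Reduction to the word problem}\label{sec:main}
Let $a_1\cdots a_n$ be any geodesic for $w\neq1$, and put $g_i=a_1\cdots a_i$. By
Lemma~\ref{lem:greedy}, $\nf(g_i)$ arises from $\nf(g_{i-1})$ by inserting one letter. We describe
this process with boundedly many states at each time $i$. A factor that will receive no further
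insertion is replaced by its image in a finite monoid, much as a streaming string transducer
\cite{AC} stores words in registers that it never reads. The remaining factors are taken from a
bounded list.

For $a,b\in\Sig$, let $L_{b,a}$ be the set of words $y$ such that $y^{-1}\alpha_b=\alpha_a$ and
$y'^{-1}\alpha_b$ is small for every initial segment $y'$ of $y$. This language is accepted by an
automaton with state set $\cE$, and $y\in L_{b,a}$ implies $by=ya$ in $W$. Fix a homomorphism $\mu$
from $\Sig^*$ onto a finite monoid $M$ that recognizes every $L_{b,a}$ and the language $L$ of
normal forms. We treat the elements of $M$ as additional letters and extend $\mu$ to
$(\Sig\sqcup M)^*$ by $\mu(m)=m$.

Let $\cK_i$ consist of all words in $\Sig^*$ of length at most $\kappa$ and all words
$$
\nf(c\,\suf_K(g_i)\,c'),\qquad K\text{ affine},\quad c,c'\in W_K,\quad
\Abs c,\Abs{c'}\leq2\lambda+2\kappa.
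$$
These sets have bounded size. By Lemma~\ref{lem:ab} and (C6), they can be computed in $\cC$.

Let $k$ be a constant. A \emph{state at time $i$} is a word over $\Sig\sqcup M$ that is a
concatenation of at most $k$ elements of $M\cup\cK_i$. A \emph{transition} from a state $X$ at time
$i-1$ to a state $Y$ at time $i$ consists of two operations:
\begin{enumerate}[(a)]
\item Choose $X=X'X''$ and $b\in\Sig$ with $\mu(X'')\in\mu(L_{b,a_i})$, and form $X'bX''$.
\item Choose at most $k$ disjoint non-empty factors of $X'bX''$ that together contain all its
letters from $M$, and replace each of them by its image under $\mu$. The result must be $Y$.
\end{enumerate}
A \emph{history} is a sequence of states $X_0,\ldots,X_n$ at times $0,\ldots,n$, together with
transitions between them, such that $X_0$ is empty and $X_n$ is a single letter from $\mu(L)$.

\begin{lemma}\label{lem:hist}
There is a constant $k$ such that every non-empty geodesic has a history.
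\end{lemma}

\begin{proof}
Let $\nf(w)=b_1\cdots b_n$ and $A_i=A(g_i)$. The \emph{core} of a run is obtained by removing its
first $\lambda$ positions. Cores of distinct runs are disjoint. A run is \emph{open} at time $i$ if
more than $\kappa$ of its positions lie outside $A_i$, and \emph{active} if it is open and meets
$A_i$. A position is \emph{settled} at time $i$ if it lies in $A_i$ but not in the core of an open
run. Since the sets $A_i$ increase, settled positions stay settled. At time $n$ all positions are
settled.

Obtain $X_i$ from the subword $\nf(g_i)$ on the positions $A_i$ by replacing each maximal interval
of settled positions in $\{1,\ldots,n\}$ by its image under $\mu$. Then $X_0$ is empty and
$X_n=\mu(\nf(w))$. The position $p\in A_i\sm A_{i-1}$ lies in none of the intervals replaced at time
$i-1$. By Lemma~\ref{lem:greedy}(2) and (3), the letters of $A_{i-1}$ to its right spell a word in
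$L_{b_p,a_i}$. So $X_i$ arises from $X_{i-1}$ by (a) and (b), provided that $X_i$ is a concatenation
of $O(1)$ elements of $M\cup\cK_i$. We verify this for fixed $i$.

Take the partition from Proposition~\ref{prop:alt}, and split its intervals of at most $\lambda$
positions into singletons. We get $O(1)$ intervals, each pure or contained in a run. An active run is
not pure, and it is not contained in another run. It therefore contains an endpoint of one of the
intervals. A position lies in at most one run of each type, so there are $O(1)$ active runs.

The settled positions are those of $A_i$ outside the cores of active runs. Let $J$ be an interval of
the partition. If $J$ lies in an active run, then at most $\lambda$ of its positions are settled.
Otherwise $J\cap A_i$ is a union of at most $\kappa+1$ intervals, from which $O(1)$ cores are removed.
Hence the settled positions form $O(1)$ intervals.

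The remaining factors of $X_i$ are the words of kept letters in the cores of active runs. If such a
run has at most $\kappa$ kept positions, then this word lies in $\cK_i$ because it is short. Otherwise
Proposition~\ref{prop:run} applies, and the word arises from $z$ by deleting at most $\lambda$ initial
letters. Being a factor of $\nf(g_i)$, it is a normal form. So it lies in $\cK_i$ again.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $W$ be a Coxeter group with a finite, linearly ordered set of Coxeter generators. Then shortlex
normal forms in $W$ can be computed in $\ACz(\WP(W))$.
\end{theorem}

\begin{proof}
If $W$ is virtually abelian, apply Lemma~\ref{lem:ab}. Otherwise $W$ contains $F_2$, and it suffices
to work in $\cC$. Compute a geodesic $a_1\cdots a_n$ for the input $w$ by
Proposition~\ref{prop:list}. We may assume $n\geq1$.

\medskip\noindent
\emph{Step 1: finding a history.} Compute all sets $\cK_i$ and all states. A transition is specified
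by a letter and boundedly many positions in a word of length $O(n)$. So we can try all possibilities
in parallel, and select the first transition, if any, for each pair of states at consecutive times.
This gives a layered graph of bounded width. Mark the states from which a letter of $\mu(L)$ at time
$n$ is reachable. By Lemma~\ref{lem:hist}, the empty state at time $0$ is marked. Map each marked
state to its first marked successor. Composing these maps between sets of bounded size yields a history
$X_0,\ldots,X_n$.

\medskip\noindent
\emph{Step 2: every history defines $\nf(w)$.} To each occurrence of a letter $m\in M$ in a state we
assign its \emph{content}, a word over $\Sig$ with image $m$. It is the factor that the occurrence
replaced in (b), with the earlier contents substituted. Let $u_i\in\Sig^*$ be $X_i$ with all contents
substituted. By (a), we have $u_{i-1}=xy$ and $u_i=xby$ with $y\in L_{b,a_i}$. Thus $u_i=u_{i-1}a_i$ in
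$W$. So $u_n$ represents $w$. Since $\mu(u_n)\in\mu(L)$, we have $u_n=\nf(w)$.

\medskip\noindent
\emph{Step 3: printing $u_n$.} Let $Y_i$ be the word $X'bX''$ formed in the $i$-th transition. A
\emph{token} is a pair $(i,p)$ such that the $p$-th letter of $Y_i$ lies in $\Sig$ and belongs to a
factor replaced in (b). The tokens correspond bijectively to the positions of $u_n$.

Number the letters from $M$ in each state from left to right. A transition induces a partial map on
$\{1,\ldots,k\}$ that sends each old letter to the new letter absorbing it. By composing these maps we
find, for every token $(i,p)$ and every $j\geq i$, the letter of $X_j$ whose content includes the token.
Given two tokens, let $j$ be the first time at which they belong to the same letter. They are then
represented by different positions of $Y_j$, and the order of these positions is their order in $u_n$.
Hence we can compare all pairs of tokens in $\cC$. Sorting the tokens gives $u_n$.
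\qed
\end{proof}

\begin{corollary}\label{cor:f2}
If $W$ is virtually abelian, then shortlex normal forms in $W$ can be computed in $\NCo$. Otherwise,
computing them is equivalent to $\WP(F_2)$ under $\ACz$-Turing reductions.
\end{corollary}

\begin{proof}
The word problem of a group reduces to that of a subgroup of finite index by a finite transducer, and
hence in $\NCo$. This settles the first case. Every finitely generated Coxeter group has a subgroup of
finite index that embeds into a graph group \cite{HW}, and graph groups have word problems in
$\ACz(\WP(F_2))$ \cite{Kausch,LSW}. With Theorem~\ref{thm:main} this gives the upper bound in the second
case. The lower bound holds because $F_2$ embeds into $W$.
\qed
\end{proof}

\section{Automatic groups}\label{sec:aut}
This section is independent of the preceding ones. Let $H$ and $T$ be disjoint finite sets. Consider a
set of relations $qh=h'q'$ with $q,q'\in T$ and $h,h'\in H$. It is \emph{bireversible} if each of the
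four maps sending a relation to $(q,h)$, $(q,h')$, $(q',h)$, and $(q',h')$, respectively, is a bijection
onto $T\times H$. In this case the universal cover of the presentation complex is a product of two trees,
and $H$ freely generates a free subgroup of the presented group $G$ \cite{BM,GM}. Since $G$ acts freely
and cocompactly on a CAT(0) cube complex, it is biautomatic \cite{NR}. In particular, its word problem can
be solved in quadratic time \cite{Ep}.

The relations define a Mealy automaton with states $T$. For $v\in T^*$ and $u\in H^*$ they give $vu=u'v'$
with $u'\in H^*$ and $v'\in T^*$. Here $u'$ arises from $u$ by one left-to-right sweep for each letter of
$v$, the last letter acting first. We regard $v$ as a program and $u$ as its memory. Our programs multiply
by a rational power series over $\F_3$. That such multiplications can be bireversible is known from work on
lamplighter groups \cite{BDR,SS}.

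\begin{theorem}\label{thm:aut}
There is a biautomatic group whose word problem is $\mathsf{P}$-complete under logspace reductions. It acts
freely and cocompactly on a product of two trees.
\end{theorem}

\begin{proof}
Let $H=\F_3^6\sqcup\{y\}$. The set $T$ has a letter $q_\pi$ for each permutation $\pi$ of $\F_3^6$, and a
letter $q_{j,r}$ for each $1\leq j\leq6$ and $r\in\F_3$. With $\varepsilon_j$ the $j$-th unit vector, the
relations are
$$
q_\pi\,h=\pi(h)\,q_\pi,\qquad
q_{j,r}\,h=(h+2r\varepsilon_j)\,q_{j,r+h_j},\qquad q\,y=y\,q
$$
for $h\in\F_3^6$ and $q\in T$. They are bireversible: any two of the four linear forms $r$, $h_j$,
$r+h_j$, $2r+h_j$ are independent over $\F_3$.

\medskip\noindent
\emph{Step 1: instructions.} Let $N$ be a power of $3$. We view a word of length $N$ over $\F_3^6$ as six
\emph{tracks}, each an element of $\F_3[t]/(t^N)$. Cell $i$, for $0\leq i<N$, holds the coefficients of
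$t^i$. The letter $q_\pi$ applies $\pi$ to every cell. The letter $q_{j,0}$ multiplies track $j$ by
$$
R=1+2t+2t^2+\cdots=\frac{1+t}{1-t}.
$$
In characteristic $3$ we have $R^N=1$. As $N$ is odd, $(1+R)\sum_{i<N}(-R)^i=2$. Since $1+R=2/(1-t)$, it
follows that
\begin{equation}\label{eq:t}
t=\sum_{i=1}^{N-1}(-1)^{i+1}R^i.
\end{equation}
Let $p=\sum_{i<N}p_iR^i$ and $j\neq j'$. For $i=0,\ldots,N-1$, add $p_i$ times track $j$ to track $j'$,
which is a permutation of each cell, and then multiply track $j$ by $R$. This program of length $2N$ adds
$p$ times track $j$ to track $j'$ and restores track $j$. By \eqref{eq:t}, we can do this for $p=\pm t^d$
with $d<N$. The coefficients $p_i$ are obtained by raising a polynomial to the $d$-th power and reducing
modulo $3$ and $X^N-1$, which is possible in logspace \cite{HAB}.

\medskip\noindent
\emph{Step 2: evaluating a circuit.} We reduce from the following $\mathsf{P}$-complete problem \cite{GHR}.
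A circuit has gates $0,\ldots,n$ with $n\geq1$. Gate $0$ has value $1$, and each gate $k>0$ is the
\textsc{nand} of two gates $i,j<k$. One has to decide whether gate $n$ has value $0$.

Let $N$ be the least power of $3$ exceeding $n$. Name the tracks $e,x,a,b,c,m$, and let $u$ be the word with
$e=x=1$ and $a=b=c=m=0$. For $k=1,\ldots,n$, where gate $k$ has inputs $i,j$, execute:
\begin{enumerate}
\item $a:=a+t^{k-i}x$;\quad $b:=b+t^{k-j}x$;\quad $m:=m+t^ke$;
\item in every cell, $c:=c+m(1-ab)$;
\item $a:=a-t^{k-i}x$;\quad $b:=b-t^{k-j}x$;
\item in every cell, $x:=x+c$ and then $c:=c-mx$;
\item $m:=m-t^ke$.
\end{enumerate}
Before round $k$, track $x$ holds the values of the gates $0,\ldots,k-1$ followed by zeros, $e=1$, and the
other tracks vanish. After line 2, track $c$ is $t^k$ times the value of gate $k$. Lines 3--5 restore the
invariant. In round $n$ we stop after line 2. Let $v\in T^*$ be the resulting program, and write $vu=u'v'$.
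Track $c$ of $u'$ vanishes if and only if gate $n$ has value $0$.

\medskip\noindent
\emph{Step 3: reading the result.} Let $z=q_\pi$, where $\pi$ negates the coordinate $c$. Then $zu'=u''z$,
and $u''=u'$ if and only if gate $n$ has value $0$. The word $f=(vu)^{-1}z\,vu$ is computable in logspace,
and in $G$ we have
$$
f=v'^{-1}\,(u'^{-1}u'')\,z\,v'.
$$
The letter $y$ commutes with $v'$ and $z$. So it commutes with $f$ if and only if it commutes with
$u'^{-1}u''$. The latter element lies in the free group on $H$ and does not involve $y$, so this happens if
and only if $u'=u''$. Thus $fyf^{-1}y^{-1}=1$ in $G$ if and only if gate $n$ has value $0$.
\qed
\end{proof}

\section{Concluding remarks and open problems}
In a Coxeter group, shortlex normal forms cost no more than the word problem, up to constant-depth
reductions. By Corollary~\ref{cor:f2}, they are computable in $\NCo$ for all Coxeter groups if and only if
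$\WP(F_2)$ belongs to $\NCo$, which is a long-standing open question. Theorem~\ref{thm:aut} shows that a
biautomatic structure alone does not give an efficient parallel algorithm, unless $\mathsf{NC}=\mathsf{P}$.

The size of our circuits is a polynomial whose degree depends on the group. Our methods therefore say
nothing about the version in which the Coxeter matrix is part of the input, and it would be interesting to
know whether that version is in $\mathsf{NC}$. We also leave open the question, raised in \cite{DKL}, whether
hyperbolic groups have word problems in logspace. The group of Theorem~\ref{thm:aut} contains $\mathbb{Z}^2$
and is not hyperbolic.

\end{document}
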